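\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{{\rm H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Excitons and strongly charged impurities]{A short proof that a strongly charged impurity does not bind an exciton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cornean, Kova\v{r}\'{\i}k and Pedersen proved that the Schr\"odinger operator of an exciton in the field of a fixed impurity has no discrete spectrum once the impurity charge is large. We give a short proof which covers their one- and two-dimensional theorems together, under weaker hypotheses. It consists of a translation of the hole coordinate and one application of the IMS formula, with a cut-off that depends on the momentum of the hole. It uses neither two-body eigenfunctions nor spectral gaps.
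\end{abstract}

\maketitle

\section{\bf Introduction and main results}

An exciton is a bound pair formed by an electron and a hole in a semiconductor. A charged impurity attracts one member of the pair and repels the other, and one asks whether it can hold both. If the impurity is fixed at the origin, the electron is at $x$ and the hole is at $y$, the model is
\begin{equation}\label{ham}
\HH_{\kappa,\lambda}(V)=-\Delta_x-\Delta_y-\kappa V(x)+\lambda V(y)-V(x-y)\quad\text{in }\ L^2(\R^{2d}),
\end{equation}
with $V\geq0$ and $\kappa,\lambda>0$. An impurity of charge $\kappa$ corresponds to $\HH_\kappa(V):=\HH_{\kappa,\kappa}(V)$.

For large $\kappa$ the electron stays close to the impurity. The hole then feels approximately the potential $(\lambda-1)V(y)$, so it should not be bound if $\lambda>1$. This was proved for contact interactions on the line by Have, Kova\v{r}\'{\i}k, Pedersen and Cornean \cite{hkpc}. Cornean, Kova\v{r}\'{\i}k and Pedersen \cite{ckp} proved it for a class of smooth potentials when $d=1$, and for a Keldysh-type potential when $d=2$ and $\lambda=\kappa$.

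Both proofs in \cite{ckp} project onto the ground state of the electron. To control the projection, they identify a limiting operator as $\kappa\to\infty$, deduce a spectral gap, and establish uniform exponential decay of the ground state. The one-dimensional proof continues with two Feshbach--Schur reductions and a $3\times3$ operator matrix of Birman--Schwinger type. The two-dimensional proof continues with pointwise bounds and a convolution estimate. A ground state projection also underlies the instability proofs for three Coulomb charges by Thirring \cite{th} and by Gridnev, Greiner and Greiner \cite{ggg}; see \cite{arv} for a survey.

Here we make no projection. The translation $y\mapsto y+x$ turns the attraction $V(x-y)$ into $V(y)$, which is dominated by the repulsion. If $p$ is the momentum of the hole, the error made in this translation is measured by $|e^{ip\cdot x}-1|^2$. We bound it by an arbitrarily small multiple of the excitation energy of the electron plus $|p|^2$. The tool is the classical IMS localization formula, see \cite{sig} and \cite[Thm.~3.2]{cfks}. The point, which we have not found in earlier work on this problem, is to let the cut-off depend on $p$. The localization error is then proportional to $|p|^2$, and the kinetic energy of the hole pays for it.

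\subsection{Notation}
Norms without a subscript are $L^2$-norms. We write $t_+=\max\{t,0\}$ and
$$
h_\kappa=-\Delta-\kappa V\quad\text{in }\ L^2(\R^d),\qquad E_\kappa=\inf\sigma(h_\kappa).
$$
The quadratic form of $h_\kappa-E_\kappa$ is
$$
Q_\kappa[f]=\int_{\R^d}\big(|\nabla f|^2-(\kappa V+E_\kappa)|f|^2\big)\,dx\ \geq\ 0,\qquad f\in H^1(\R^d).
$$
Results of \cite{ckp} are numbered as in its arXiv version.

\subsection{The general result}

\begin{assumption}\label{ass}
Let $d\in\{1,2,3\}$ and $V\in L^2_{\rm loc}(\R^d)$. We suppose that
\begin{enumerate}
\item $V$ is non-negative and even, and $V(x)\to0$ as $|x|\to\infty$;
\item for every $\delta>0$,
$$
m_\delta:=\sup_{|x|\geq\delta}V(x)\ <\ \liminf_{x\to0}V(x)\ \leq\ \infty .
$$
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm-main}
Let $V$ satisfy Assumption \ref{ass}. For every $\lambda>1$ there is $\kappa_c(\lambda)>0$ such that
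$$
\sigma(\HH_{\kappa,\mu}(V))=[E_\kappa,\infty)\qquad\forall\ \kappa\geq\kappa_c(\lambda),\quad\forall\ \mu\geq\lambda .
$$
In particular, $\HH_{\kappa,\lambda}(V)$ has no discrete spectrum for $\kappa\geq\kappa_c(\lambda)$, and $\HH_\kappa(V)$ has none for $\kappa\geq\max\{2,\kappa_c(2)\}$.
\end{thm}

Condition (2) cannot be dropped, since a sufficiently deep square well on the line binds for every $\kappa=\lambda>1$, see \cite[Prop.~1.3]{ckp}.

\subsection{The one-dimensional case}

\begin{cor}\label{cor-1d}
Let $v:\R\to[0,\infty)$ be continuous and even. Suppose that $v$ tends to zero at infinity and that $v(x)<v(0)$ for $x\neq0$. Then for every $\lambda>1$ the discrete spectrum of $\HH_{\kappa,\lambda}(v)$ is empty for all sufficiently large $\kappa$. The same holds for $\HH_\kappa(v)$.
\end{cor}

This contains Theorem 1.1 and Corollary 1.2 of \cite{ckp}, where $v$ is also required to be of class $C^3$, to have compact support and to satisfy $v''(0)<0$.

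\subsection{The two-dimensional case}
Following \cite{cud,ckp}, consider
\begin{equation}\label{v-2d}
V(x)=\frac1{r_0}\log\Big(1+\frac{r_0}{|x|}\Big)+w(|x|),\qquad x\in\R^2,
\end{equation}
where $r_0>0$ and $w\geq0$ is bounded and measurable, with $rw(r)\to0$ as $r\to\infty$. This class includes the potentials $-V_{\rm ctr}$ of \cite{ckp}, so the next statement contains Theorem 1.4 of that paper.

\begin{thm}\label{thm-2d}
Let $V$ be given by \eqref{v-2d}.

\noindent{\rm(i)} For all sufficiently large $\kappa$ the operator $\HH_\kappa(V)$ has no discrete spectrum. The same holds for $\HH_{\kappa,\lambda}(V)$ with any fixed $\lambda>1$.

\noindent{\rm(ii)} There is $k_e\in(1/2,1)$ such that $\HH_\kappa(V)$ has infinitely many discrete eigenvalues for every $\kappa\in[k_e,1)$.
\end{thm}

\subsection{The structure of the paper}
Section \ref{sec-prel} records two standard facts. Section \ref{sec-large} contains the proofs of all the statements about large $\kappa$. In Section \ref{sec-ii} we prove Theorem \ref{thm-2d}(ii) for completeness; there the argument is essentially that of \cite{ckp}.

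\section{\bf Preliminaries}\label{sec-prel}

\subsection{The operators}
Under Assumption \ref{ass} we have $V\in L^2(\R^d)+L^\infty(\R^d)$. By the Kato--Rellich theorem, $h_\kappa$ and $\HH_{\kappa,\lambda}(V)$ are self-adjoint on $H^2$ and bounded from below, and $C_0^\infty$ is a core for each of them. For every $\eta>0$ there is $C_\eta>0$ such that
\begin{equation}\label{form}
\int_{\R^d}V|f|^2\,dx\ \leq\ \eta\,\|\nabla f\|^2+C_\eta\|f\|^2\qquad\forall\ f\in H^1(\R^d).
\end{equation}
Indeed, the left side is at most $N\|f\|^2+\|(V-N)_+\|\,\|f\|_{L^4}^2$. The factor $\|(V-N)_+\|$ tends to zero as $N\to\infty$, and $H^1(\R^d)$ embeds continuously in $L^4(\R^d)$.

\subsection{The essential spectrum}
We need only the easy half of the HVZ theorem for Theorem \ref{thm-main}.

\begin{lem}\label{lem-es}
Under Assumption \ref{ass}, $[E_\kappa,\infty)\subset\sigma(\HH_{\kappa,\lambda}(V))$ for all $\kappa,\lambda>0$.
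\end{lem}

\begin{proof}
Let $t\geq0$ and $\eps>0$. Choose normalized $f,g\in C_0^\infty(\R^d)$ with $\|(h_\kappa-E_\kappa)f\|<\eps$ and $\|(-\Delta-t)g\|<\eps$, and put $u_a(x,y)=f(x)g(y-a)$. As $|a|\to\infty$, both $V(y)$ and $V(x-y)$ tend to zero uniformly on the support of $u_a$. Hence $\|(\HH_{\kappa,\lambda}(V)-E_\kappa-t)u_a\|<3\eps$ for large $|a|$, and Weyl's criterion applies.
\end{proof}

\section{\bf Proofs for large impurity charge}\label{sec-large}

\subsection{An auxiliary result}

\begin{lem}\label{lem-key}
Let $V$ satisfy Assumption \ref{ass} and let $\eps>0$. There is $\kappa_\eps>0$ such that
\begin{equation}\label{key}
\int_{\R^d}|e^{ip\cdot x}-1|^2\,|f(x)|^2\,dx\ \leq\ \eps\,\big(Q_\kappa[f]+|p|^2\|f\|^2\big)
\end{equation}
for all $\kappa\geq\kappa_\eps$, $p\in\R^d$ and $f\in H^1(\R^d)$.
\end{lem}

\begin{proof}
Let $\delta>0$ and put $\gamma_\kappa=-E_\kappa-\kappa m_\delta$. By condition (2), a normalized $g\in C_0^\infty(\R^d)$ supported close enough to the origin satisfies $b:=\int V|g|^2\,dx>m_\delta$. Since $E_\kappa\leq\|\nabla g\|^2-\kappa b$, we have $\gamma_\kappa\to\infty$ as $\kappa\to\infty$.

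Given $p$, define
$$
\theta(x)=\min\Big\{\frac\pi2,\ \frac{|p|}{2}\,(|x|-\delta)_+\Big\}.
$$
This function is Lipschitz with $|\nabla\theta|\leq|p|/2$. The product rule gives the IMS formula
$$
Q_\kappa[f\sin\theta]+Q_\kappa[f\cos\theta]=Q_\kappa[f]+\int_{\R^d}|\nabla\theta|^2|f|^2\,dx .
$$
The second term on the left is non-negative. The first is at least $\gamma_\kappa\|f\sin\theta\|^2$, because $f\sin\theta$ vanishes for $|x|\leq\delta$. Thus
\begin{equation}\label{ims}
\gamma_\kappa\,\|f\sin\theta\|^2\ \leq\ Q_\kappa[f]+\tfrac14|p|^2\|f\|^2 .
\end{equation}
Next,
\begin{equation}\label{sine}
|e^{ip\cdot x}-1|=2\,\big|\sin(p\cdot x/2)\big|\ \leq\ 2\sin\theta(x)+\delta|p| .
\end{equation}
This is obvious if $\theta(x)=\pi/2$. Otherwise $|p\cdot x|/2\leq\theta(x)+\delta|p|/2$, and \eqref{sine} follows because the sine is increasing on $[0,\pi/2]$ and $1$-Lipschitz on $\R$.

Squaring \eqref{sine} gives $|e^{ip\cdot x}-1|^2\leq8\sin^2\theta+2\delta^2|p|^2$. Together with \eqref{ims}, this shows that whenever $\gamma_\kappa>0$,
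\begin{equation}\label{explicit}
\int_{\R^d}|e^{ip\cdot x}-1|^2|f|^2\,dx\ \leq\ \Big(\frac8{\gamma_\kappa}+2\delta^2\Big)\big(Q_\kappa[f]+|p|^2\|f\|^2\big).
\end{equation}
Take $\delta=\sqrt\eps/2$, and then $\kappa_\eps$ so large that $\gamma_\kappa\geq16/\eps$ for $\kappa\geq\kappa_\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By Lemma \ref{lem-es} and $V\geq0$, it suffices to show that $\HH_{\kappa,\lambda}(V)\geq E_\kappa$ for large $\kappa$. Set
$$
\eta=\frac{\lambda-1}{8\lambda},\qquad\eps=\frac{4\eta}{C_\eta},\qquad\kappa_c(\lambda)=\kappa_\eps,
$$
with $C_\eta$ from \eqref{form} and $\kappa_\eps$ from Lemma \ref{lem-key}. Let $\kappa\geq\kappa_c(\lambda)$ and $u\in C_0^\infty(\R^{2d})$, and let $\hat u(x,p)$ be the unitary Fourier transform of $u$ in $y$. By Plancherel's theorem,
$$
K[u]:=\big\langle u,(h_\kappa-E_\kappa-\Delta_y)u\big\rangle=\int_{\R^d}\Big(Q_\kappa[\hat u(\cdot,p)]+|p|^2\|\hat u(\cdot,p)\|^2\Big)\,dp\ \geq\ \|\nabla_yu\|^2,
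$$
where $h_\kappa$ acts in $x$. Put
$$
D(x,y)=u(x,y+x)-u(x,y).
$$
Then $\hat D(x,p)=(e^{ip\cdot x}-1)\,\hat u(x,p)$, so integrating \eqref{key} over $p$ gives $\|D\|^2\leq\eps K[u]$. Also $\|\nabla_yD\|^2\leq4\|\nabla_yu\|^2\leq4K[u]$. Applying \eqref{form} in the variable $y$, we obtain
\begin{equation}\label{error}
\int_{\R^{2d}}V(y)|D|^2\,dxdy\ \leq\ (4\eta+C_\eta\eps)\,K[u]=\frac{\lambda-1}{\lambda}\,K[u].
\end{equation}
Now substitute $y\mapsto y+x$ in the electron--hole term. Since $V$ is even and $|u+D|^2\leq\lambda|u|^2+\frac{\lambda}{\lambda-1}|D|^2$, the bound \eqref{error} yields
\begin{align*}
\int_{\R^{2d}}V(x-y)|u|^2\,dxdy&=\int_{\R^{2d}}V(y)\,|u+D|^2\,dxdy\\
&\leq\ \lambda\int_{\R^{2d}}V(y)|u|^2\,dxdy+K[u].
\end{align*}
This is exactly the inequality $\langle u,(\HH_{\kappa,\lambda}(V)-E_\kappa)u\rangle\geq0$. \qed

\subsection{Proof of Corollary \ref{cor-1d} and Theorem \ref{thm-2d}{\rm(i)}}
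In both cases we only have to check Assumption \ref{ass}. Local square integrability and condition (1) are clear. In Corollary \ref{cor-1d}, the function $v$ attains its supremum over $\{|x|\geq\delta\}$, so $m_\delta<v(0)=\lim_{x\to0}v(x)$. For \eqref{v-2d} we have $m_\delta<\infty=\lim_{x\to0}V(x)$. \qed

\begin{rem}
The proof is quantitative. Under the one-dimensional hypotheses of \cite{ckp} there are $c,C>0$ with $c\min\{x^2,1\}\leq v(0)-v(x)\leq Cx^2$. A trial function of width $\kappa^{-1/4}$ gives $E_\kappa\leq-\kappa v(0)+C'\sqrt\kappa$. Choose $A$ with $cA^2=C'+1$, and let $\kappa\geq A^4$ and $\delta=A\kappa^{-1/4}$. Then $\gamma_\kappa\geq\sqrt\kappa$, so by \eqref{explicit} the bound \eqref{key} holds with $\eps=(8+2A^2)\kappa^{-1/2}$. Since $v\leq v(0)$, the estimate \eqref{error} holds as soon as $v(0)\,\eps\leq(\lambda-1)/\lambda$. Hence one can take $\kappa_c(\lambda)=\mathcal O((\lambda-1)^{-2})$ as $\lambda\downarrow1$. The proof in \cite{ckp} requires $\kappa\geq(\lambda-1)^{-4}$.
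\end{rem}

\section{\bf Proof of Theorem \ref{thm-2d}{\rm(ii)}}\label{sec-ii}

We follow \cite[Props.~2.1 and 4.5]{ckp}. Note that $V>0$ and $|x|V(x)\to1$ as $|x|\to\infty$. Fix a normalized $g\in C_0^\infty(\R^2)$ supported in $\{1<|y|<2\}$, and put $g_R(y)=R^{-1}g(y/R)$.

\subsection{The threshold}
For large $R$ we have $\langle g_R,h_\kappa g_R\rangle<0$, since the kinetic term is of order $R^{-2}$ and the potential term is of order $R^{-1}$. As $\sigma_{\rm es}(h_\kappa)=[0,\infty)$, it follows that $E_\kappa<0$ is an eigenvalue for every $\kappa>0$. Let $\varphi_\kappa$ be a corresponding normalized eigenfunction. The function $\kappa\mapsto E_\kappa$ is concave, hence continuous. Using $\varphi_\kappa$ as a trial function at larger couplings, we see that it is strictly decreasing and that
$$
E_1\ \leq\ 2E_{1/2}-\|\nabla\varphi_{1/2}\|^2\ <\ 2E_{1/2}\ <\ E_{1/2}.
$$
So there is a unique $k_e\in(1/2,1)$ with $E_{k_e}=2E_{1/2}$.

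The HVZ theorem, see \cite{si} or \cite[Thm.~3.7]{cfks}, applies because $V$ is relatively compact with respect to $-\Delta$ in $L^2(\R^2)$. It states that $\sigma_{\rm es}(\HH_\kappa(V))=[\Sigma,\infty)$, where $\Sigma$ is the lowest point in the spectra of the three operators obtained from \eqref{ham} by keeping only one of the interactions. These spectra begin at $E_\kappa$, at $0$, and at $\inf\sigma(-2\Delta-V)=2E_{1/2}$. Hence $\Sigma=E_\kappa$ for $\kappa\geq k_e$.

\subsection{Trial functions}
Let $\kappa\in[k_e,1)$ and $u_R(x,y)=\varphi_\kappa(x)g_R(y)$. Then
\begin{align*}
R\,\big\langle u_R,(\HH_\kappa(V)-E_\kappa)u_R\big\rangle&=\frac{\|\nabla g\|^2}{R}+\kappa\int_{\R^2}R\,V(Ry)\,|g(y)|^2\,dy\\
&\quad-\int_{\R^4}R\,V(x-Ry)\,|\varphi_\kappa(x)|^2|g(y)|^2\,dxdy .
\end{align*}
For each fixed $x$, we have $RV(x-Ry)\to1/|y|$ as $R\to\infty$, uniformly on the support of $g$. By Fatou's lemma, applied to the last integral, the upper limit of the right side is at most
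$$
(\kappa-1)\int_{\R^2}\frac{|g(y)|^2}{|y|}\,dy\ <\ 0 .
$$
The functions $u_{2^n}$ have disjoint supports. For large $n$ they therefore span an infinite-dimensional space on which the form of $\HH_\kappa(V)-E_\kappa$ is negative definite. By the min-max principle, $\HH_\kappa(V)$ has infinitely many eigenvalues below $E_\kappa=\Sigma$. \qed

\end{document}
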